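\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ps}[2]{\langle #1, #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Necessary and sufficient conditions for\\ uniform hyperbolicity in nonflat billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kourganoff gave a sufficient condition for the billiard flow on a compact Riemannian surface with smooth boundary to be uniformly hyperbolic. We give necessary and sufficient conditions, in every dimension and with no assumption on the curvature. Uniform hyperbolicity forces the walls to be concave. A billiard with concave walls is uniformly hyperbolic, with uniformly transverse stable and unstable spaces, if and only if no limit of its Jacobi equations has a nonzero bounded solution. Among these billiards, those without conjugate points are characterized by a Riccati criterion which contains Kourganoff's. Finally, we exhibit a uniformly hyperbolic billiard with conjugate points, so that Klingenberg's theorem does not extend to billiards.
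\end{abstract}

\section{Introduction and notations}

A \emph{billiard} is here a compact connected Riemannian manifold $D$ of dimension $d+1\geq 2$, with smooth and possibly empty boundary. We regard it as a domain in a closed manifold $M$. Let $N$ be the inward unit normal of $\partial D$, and $\II(\xi,\xi')=\ps{\nabla_\xi\xi'}{N}$ the second fundamental form, which is positive when $D$ is a Euclidean ball. We call $D$ \emph{concave} if $\II\leq 0$ everywhere.

The billiard flow $\phi_t$ acts on $\Omega=T^1(\operatorname{Int}D)$, which carries the Sasaki metric: a particle moves along geodesics and is reflected specularly by $\partial D$. The angle between its velocity and the wall at a collision is written $\theta\in[0,\pi/2]$, and the collision is \emph{grazing} if $\theta=0$. The piece of trajectory between two consecutive collisions is a \emph{flight}. A trajectory is \emph{regular} if it is defined on $\R$ and its collisions are nongrazing and do not accumulate. The regular trajectories fill a set $\tilde\Omega\subseteq\Omega$ of full measure \cite[Chapter 6]{CFS}, which is therefore dense.

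\begin{definition}\label{defUH}
The billiard is \emph{uniformly hyperbolic} if there are $a>0$, $\lambda\in(0,1)$ and an invariant splitting $T_x\Omega=E^0_x\oplus E^u_x\oplus E^s_x$ over $\tilde\Omega$, where $E^0$ is the direction of the flow, such that for $t\geq0$
\[
\norm{D\phi_t|_{E^s_x}}\leq a\lambda^t,\qquad \norm{D\phi_{-t}|_{E^u_x}}\leq a\lambda^t .
\]
It is \emph{strongly hyperbolic} if, moreover, the angle between $E^s_x$ and $E^u_x$ is bounded away from $0$ on $\tilde\Omega$.
\end{definition}

\noindent\textit{Remark.} The first notion is the one used in \cite{Kou}. For a smooth flow on a closed manifold, the bound on the angle is automatic. For a billiard, $D\phi_1$ may be unbounded, and we will determine exactly when this bound holds.

\section{Results}

\subsection{The case of geodesic flows}

When $\partial D$ is empty, both notions mean that the geodesic flow is Anosov, and the situation is well understood. By a theorem of Klingenberg \cite{Kli}, an Anosov geodesic flow has no conjugate points (see \cite{AM} for the history of the proof). By a theorem of Eberlein \cite{Ebe}, a closed manifold without conjugate points has an Anosov geodesic flow if and only if no nonzero orthogonal Jacobi field is bounded on $\R$. Our aim is to find what becomes of these statements in the presence of walls.

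\subsection{The case of billiards}

Let $\gamma$ be a regular trajectory with collision times $s_j$. Choose an orthonormal frame of $\dot\gamma^\perp$ which is parallel along the flights and reflected at the collisions. In this frame, the orthogonal Jacobi fields are the continuous functions $y:\R\to\R^d$ such that
\begin{equation}\label{eqJacobi}
\ddot y+Ry=0\ \text{ between collisions},\qquad [\dot y]_j=B_j\,y(s_j).
\end{equation}
Here $[f]_j=f(s_j^+)-f(s_j^-)$, the symmetric matrix $R(t)$ is the curvature operator along $\gamma$, and the symmetric matrix $B_j$ is defined by
\begin{equation}\label{eqB}
\ps{B_jx}{x}=-2\sin\theta_j\;\II(\Pi x,\Pi x),
\end{equation}
where $\Pi$ is the projection to $T\partial D$ along $\dot\gamma$. On a surface, $R$ is the Gaussian curvature and $B_j=-2\kappa/\sin\theta_j$, where $\kappa$ is the curvature of the wall. The associated \emph{Riccati equation}, for symmetric matrices $U$, is
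\[
\dot U=-R-U^2\ \text{ between collisions},\qquad [U]_j=B_j .
\]
Our starting point is the following result.

\begin{thm}[{Kourganoff \cite[Theorem 2.3]{Kou}}]\label{thmKou}
Let $d=1$. Suppose that there are $A,m,c,C>0$ such that each regular trajectory carries times $(t_k)_{k\in\mathbb Z}$ with these properties: $c\leq t_{k+1}-t_k\leq C$; the interval $(t_k-c,t_k)$ contains no collision and $(t_k,t_{k+1}]$ contains at most one; the Riccati solution with $u(t_k^+)=0$ stays above $-A$ on $[t_k,t_{k+1}]$, and $u(t_{k+1}^+)>m$. Then $D$ is uniformly hyperbolic.
\end{thm}

This criterion is used in \cite{Kou2} and, for closed surfaces, in \cite{DV}. It does not mention the sign of the curvature of the walls. Our first result shows that only one sign can occur.

\begin{thm}\label{thmConcave}
Every uniformly hyperbolic billiard is concave.
\end{thm}

Notice that this concerns the whole flow. Fan and Hasselblatt \cite{FH} recently found strictly convex tables, with corners, for which the return map to a suitable section is uniformly hyperbolic.

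In a concave billiard, the lengths of the flights are bounded below (Lemma~\ref{lemSep}) and $B_j\geq0$, but the $B_j$ may be arbitrarily large. To recover compactness, put $S_j=B_j(\Id+B_j)^{-1}$. Then $0\leq S_j\leq\Id$, and the collision law reads
\begin{equation}\label{eqS}
(\Id-S_j)[\dot y]_j=S_j\,y(s_j).
\end{equation}

\begin{definition}
Let $D$ be concave. A \emph{limit system} is a limit $\Sigma=(R,(s_j,S_j)_j)$ of the data $(R_n,(s^n_j,S^n_j)_j)$ of a sequence of regular trajectories. This means that the lists of pairs $(s_j^n,S_j^n)$ converge on every bounded interval whose endpoints are not among the $s_j$, and that $R_n\to R$ pointwise outside the $s_j$. A \emph{solution} of $\Sigma$ is a continuous function $y$ which satisfies $\ddot y+Ry=0$ between the $s_j$, and \eqref{eqS} at each $s_j$. We say that $D$ has \emph{conjugate grazing collisions} if some limit system has a nonzero solution with compact support.
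\end{definition}

To explain the name, observe that at each end of the support of such a solution, $y=0$ and $[\dot y]_j\neq0$. Thus $S_j$ has the eigenvalue $1$, and the angles of the approximating collisions tend to $0$.

Along a regular trajectory, or for a limit system, we call $y:\R\to\R^d$ \emph{admissible} if it is continuous, is of class $H^2$ on each bounded open interval without collision, and satisfies the collision law. We then put $Ly=-\ddot y-Ry$ between collisions. Here is the main result of the paper.

\begin{thm}\label{thmMain}
For any billiard $D$, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is strongly hyperbolic.
\item[(ii)] $D$ is concave, and there is $\epsilon>0$ such that $\norm{Ly}_{L^2}\geq\epsilon\norm{y}_{L^2}$ for every compactly supported admissible $y$ along every regular trajectory.
\item[(iii)] $D$ is concave, and no limit system has a nonzero bounded solution.
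\item[(iv)] $D$ is uniformly hyperbolic (hence concave) and has no conjugate grazing collisions.
\end{enumerate}
\end{thm}

For bounded cocycles, the relation between hyperbolicity and a spectral gap as in (ii) is due to Johnson \cite{Joh} and, for twist maps, to Aubry, MacKay and Baesens \cite{AMB}; see \cite{AZ} for an extension to singular Jacobi matrices. Criteria in terms of bounded solutions go back to \cite{Ebe,SS,Man}. These results do not apply directly here, because a limit system need not define a cocycle: its solutions may branch, or fail to extend, at a grazing collision.

\subsection{Billiards without conjugate points}

We say that $D$ has \emph{conjugate points} if a nonzero solution of \eqref{eqJacobi} along some regular trajectory vanishes twice. The \emph{index form} of a regular trajectory is defined, for $y\in H^1(\R,\R^d)$ with compact support, by
\[
I(y)=\int\big(\abs{\dot y}^2-\ps{Ry}{y}\big)\,dt+\sum_j\ps{B_jy(s_j)}{y(s_j)} .
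\]
In matrix formulas, a scalar stands for the corresponding multiple of $\Id$.

\begin{thm}\label{thmRiccati}
For any billiard $D$, the following are equivalent.
\begin{enumerate}
\item[(a)] $D$ is strongly hyperbolic and has no conjugate points.
\item[(b)] There is $\epsilon>0$ such that $I(y)\geq\epsilon\norm y_{L^2}^2$ for all $y$, along every regular trajectory.
\item[(c)] There is $\epsilon>0$ such that every regular trajectory carries a symmetric matrix function $V$ on $\R$, which is $C^1$ on each flight (up to its ends), with $\dot V+V^2+R\leq-\epsilon$ and $[V]_j\leq B_j$.
\item[(d)] There are $A,m,C>0$ such that every regular trajectory carries times $(t_k)_{k\in\mathbb Z}$, unbounded in both directions, with $0<t_{k+1}-t_k\leq C$, and Riccati solutions $U_k\geq-A$ on $[t_k,t_{k+1}]$, with
\[
U_k(t_{k+1}^+)\geq U_{k+1}(t_{k+1}^+)+m .
\]
\end{enumerate}
\end{thm}

Theorem~\ref{thmKou} follows from (d)$\Rightarrow$(a), with $d=1$ and $U_k(t_k^+)=0$. So its lower bound on $t_{k+1}-t_k$ and its two assumptions on collisions can be deleted, and the criterion holds in all dimensions with a stronger conclusion. Once arbitrary initial values are allowed, it is also necessary for this conclusion.

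\subsection{Applications}

The two applications of \cite{Kou}, to nonpositively curved closed surfaces and to Sinai billiards, become parts of a single equivalence. For closed manifolds, it goes back to \cite{Ebe}.

\begin{thm}\label{thmNonpos}
Assume that $D$ has nonpositive sectional curvature. Then $D$ is uniformly hyperbolic if and only if it is concave and there are $T,m>0$ such that every regular trajectory satisfies
\begin{equation}\label{eqNonpos}
-\int_0^TR(t)\,dt+\sum_{0\leq s_j\leq T}S_j\ \geq\ m .
\end{equation}
In that case $D$ is strongly hyperbolic.
\end{thm}

In positive curvature, both kinds of conjugacy are compatible with uniform hyperbolicity.

\begin{thm}\label{thmExamples}
Consider billiards obtained by removing round discs from the unit sphere $\mathbb S^2$.
\begin{enumerate}
\item There is one, with six discs, which is strongly hyperbolic and has conjugate points.
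\item There is one, with twelve discs, which is uniformly hyperbolic but not strongly hyperbolic.
\end{enumerate}
\end{thm}

By the first example, Klingenberg's theorem fails for billiards, and the converse of Theorem~\ref{thmKou} is false even in the form (d). By the second, the last clause of Theorem~\ref{thmMain}(iv) cannot be omitted. Concave billiards with conjugate grazing collisions are the only ones for which we do not characterize the weaker notion of Definition~\ref{defUH}.

Both examples use the cone field with which Gutkin, Smilansky and Gutkin \cite{GSG} obtained nonzero Lyapunov exponents for spherical billiards. Uniformly hyperbolic spherical billiards were constructed in \cite{Kou2}; their flights are shorter than $\pi/2$.

\subsection{Structure of the paper}

Section~\ref{secJacobi} collects the facts that we need about Jacobi fields. Theorems~\ref{thmConcave}, \ref{thmMain} and~\ref{thmRiccati} are proved in Sections~\ref{secConcave}, \ref{secMain} and~\ref{secRiccati}, and the applications in Section~\ref{secAppl}. We write $C_0$ for a positive constant which may change from line to line, but never depends on the trajectory.

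\section{Jacobi fields}\label{secJacobi}

\subsection{The linearized flow}

The law \eqref{eqJacobi} is classical, and we only recall how it arises. Consider a unit speed variation of a trajectory, with variation field $Y$. Let $p$ and $s$ be the point and the time of a collision, $v^\pm$ the velocities, and $\mathcal R$ the reflection in $T_p\partial D$. A prime denotes the derivative in the parameter of the variation.

From $p'=Y^\pm+s'v^\pm$ we get $Y^+=\mathcal RY^-$ and $p'=\Pi Y^+$. Differentiating $v^+=v^--2\ps{v^-}{N}N$ gives
\[
\dot Y^+-\mathcal R\dot Y^-=2\sin\theta\,\nabla_{p'}N-2\ps{v^-}{\nabla_{p'}N}N .
\]
The left side is orthogonal to $v^+$. Its scalar product with a vector $x$ therefore equals its scalar product with $\Pi x$, which is $-2\sin\theta\,\II(\Pi Y^+,\Pi x)$. This gives \eqref{eqJacobi} and \eqref{eqB}.

Thus $D\phi_t$ preserves the component along $E^0$, and the orthogonal complement $W$ of $E^0$. Our frame identifies $W$ isometrically with $\R^{2d}$. Writing $\hat y=(y,\dot y)$, the flow acts on $W$ by the matrices $\Phi(t,s):\hat y(s)\mapsto\hat y(t)$, where $y$ solves \eqref{eqJacobi}. They preserve the Wronskian
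\[
\omega(\hat y,\hat z)=\ps{y}{\dot z}-\ps{\dot y}{z},
\]
which is, up to sign, the differential of the contact form of $T^1M$. If $D$ is uniformly hyperbolic, the decay estimates show that $E^s$ and $E^u$ lie in $W$ and are isotropic. Hence both are Lagrangian, of dimension $d$.

We will often use cutoffs. If $y$ is admissible and $\chi$ is a smooth real function, then $\chi y$ is admissible and
\begin{equation}\label{eqCut}
L(\chi y)=\chi Ly-2\dot\chi\dot y-\ddot\chi y .
\end{equation}

\subsection{Concave billiards}

\begin{lemma}\label{lemSep}
If $D$ is concave, there is $\delta>0$ such that all flights have length at least $4\delta$.
\end{lemma}

\begin{proof}
The distance $h$ to $\partial D$ is smooth on a collar $\{h\leq h_0\}$. Its Hessian is nonnegative on $\partial D$ by concavity, hence at least $-C_0h$ on the collar. A flight of length $\ell<h_0$ stays in the collar. Along it, $h$ is positive, vanishes at both ends, and satisfies $\ddot h\geq-C_0h$. So $\int\dot h^2\leq C_0\int h^2$, and Wirtinger's inequality gives $\ell\geq\pi/\sqrt{C_0}$.
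\end{proof}

The matrices $R$ are uniformly bounded, and uniformly Lipschitz between collisions. By Lemma~\ref{lemSep} and a diagonal argument, every sequence of regular trajectories has a subsequence whose data converge to a limit system. Taylor's formula on an interval of length $\delta$ without collision gives, for every admissible $y$,
\begin{equation}\label{eqDer}
\sup\abs{\hat y}\leq C_0\big(\sup\abs y+\sup\abs{Ly}\big).
\end{equation}
Also, \eqref{eqS} holds if and only if there is $x_j\in\R^d$ (namely $y(s_j)+[\dot y]_j$) with
\begin{equation}\label{eqParam}
y(s_j)=(\Id-S_j)x_j,\qquad[\dot y]_j=S_jx_j .
\end{equation}
It follows that $\ps{y(s_j)}{[\dot y]_j}\geq0$, and that the Wronskian of two solutions of a limit system is constant.

\begin{lemma}\label{lemCompact}
Let the data of the trajectories $\gamma_n$ converge to $\Sigma$. Let $J$ be $\R$, or a closed half-line whose endpoint is not a collision time of $\Sigma$. Let $y_n$ be admissible on $J$ along $\gamma_n$, with $\hat y_n$ uniformly bounded and $\sup\abs{Ly_n}\to0$. Then, along a subsequence, $y_n$ converges locally uniformly to a solution $y$ of $\Sigma$ on $J$, and $\dot y_n\to\dot y$ outside the collision times of $\Sigma$.
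\end{lemma}

\begin{proof}
The $y_n$ are uniformly Lipschitz, and so are the $\dot y_n$ on each flight. By the Arzel\`a--Ascoli theorem we may assume that both converge, and then $\dot y_n((s_j^n)^\pm)\to\dot y(s_j^\pm)$. We pass to the limit in \eqref{eqS} and in the integrated differential equation.
\end{proof}

\section{Proof of Theorem~\ref{thmConcave}}\label{secConcave}

We follow trajectories which glide along a geodesic of $\partial D$, and compute the limit of the norm of a well-chosen unstable vector.

Let $Z=T^1\partial D$, let $G$ be the generator of the geodesic flow of $\partial D$, and put $\kappa(\xi)=\II(\xi,\xi)$ for $\xi\in Z$. Throughout this section we assume that $D$ is not concave, that is, $Z_+=\{\kappa>0\}$ is not empty. We describe an outgoing vector by the pair $(\xi,\theta)$ for which it equals $\cos\theta\,\xi+\sin\theta\,N$. Let $F(\xi,\theta)=(\xi_1,\theta_1)$ be the next outgoing vector, and $\ell$ the length of the flight.

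\begin{lemma}\label{lemExpansion}
The maps $F$ and $\ell$ extend smoothly to a neighborhood of $Z_+\times\{0\}$. In local coordinates,
\[
\ell=\frac{2\theta}{\kappa}+O(\theta^2),\qquad
\xi_1=\xi+\frac{2\theta}{\kappa}G+O(\theta^2),\qquad
\theta_1=\theta+\frac{2\,G\kappa}{3\kappa^2}\theta^2+O(\theta^3).
\]
\end{lemma}

\begin{proof}
In Fermi coordinates $(x,h)$ near $\partial D$, the metric is $g_h+dh^2$, with $\frac12\partial_hg_h=-\II$ at $h=0$. Along the geodesic issued from $(\xi,\theta)$, the quotient $h(t)/t$ is smooth in $(t,\xi,\theta)$. It equals $\sin\theta$ at $t=0$, and its $t$-derivative at $t=\theta=0$ is $-\kappa/2$. The implicit function theorem gives the smoothness of $\ell$ and $F$, and the first formula.

During the flight, $t$ and $\dot h$ are $O(\theta)$, and $h=O(\theta^2)$. The geodesic equations show that the acceleration of $x(t)$ in $\partial D$ is $O(\theta)$. Hence $(x,\dot x)$ stays within $O(\theta^2)$ of the orbit of $\xi$ under $G$. This gives the second formula, and also
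\[
\ddot h=\tfrac12\partial_hg_h(\dot x,\dot x)=-\kappa-t\,G\kappa+O(\theta^2),
\]
where $\kappa$ and $G\kappa$ are evaluated at $\xi$. The relations $h(\ell)=0$ and $\sin\theta_1=-\dot h(\ell)$ become
\[
\theta=\tfrac12\kappa\ell+\tfrac16(G\kappa)\ell^2+O(\theta^3),\qquad
\theta_1=-\theta+\kappa\ell+\tfrac12(G\kappa)\ell^2+O(\theta^3).
\]
Therefore $\theta_1=\theta+\frac16(G\kappa)\ell^2+O(\theta^3)$.
\end{proof}

We record a consequence for Section~\ref{secRiccati}.

\begin{lemma}\label{lemTent}
If $D$ is not concave, the index form of some regular trajectory takes a negative value.
\end{lemma}

\begin{proof}
Take a regular trajectory with a collision $(\xi,\theta)$ close to a point of $Z_+\times\{0\}$. The two adjacent flights have lengths $\ell_\pm=2\theta/\kappa+O(\theta^2)$. Let $e$ be a unit vector orthogonal to the velocity in the plane spanned by $\xi$ and $N$. By \eqref{eqB}, $\ps{Be}{e}=-2\kappa/\sin\theta$. Let $y$ be continuous, equal to $e$ at this collision, affine on the two flights, and zero elsewhere. Then
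\[
I(y)=\frac1{\ell_-}+\frac1{\ell_+}-\frac{2\kappa}{\sin\theta}+O(\theta)=-\frac\kappa\theta+O(1)<0.\qedhere
\]
\end{proof}

\noindent\textbf{Rescaling.} Following Lazutkin \cite{Laz}, put $w=\theta\kappa^{-1/3}$ and $X=2\kappa^{-2/3}G$. Lemma~\ref{lemExpansion} gives $\xi_1=\xi+wX+O(w^2)$ and $w_1=w+O(w^3)$. Set $w=\eta z$, where $\eta>0$ is a small parameter. In the coordinates $(\xi,z)$, the map $F$ becomes
\[
F_\eta(\xi,z)=(\xi+\eta zX(\xi),\,z)+O(\eta^2).
\]
The remainder is $\eta^2$ times a smooth function of $(\xi,z,\eta)$. So $F_\eta$ is an Euler scheme for the flow $\Psi_\sigma(\xi,z)=(\psi_{z\sigma}(\xi),z)$, where $\psi$ is the flow of $X$. Apply the discrete Gr\"onwall lemma to $F_\eta$ and to its tangent map. We find that, as $\eta\to0$,
\begin{equation}\label{eqEuler}
F_\eta^{\lfloor\sigma/\eta\rfloor}\longrightarrow\Psi_\sigma\quad\text{in the $C^1$ topology near }(\xi_0,1),
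\end{equation}
provided that the $\psi$-orbit of $\xi_0$ stays in $Z_+$ during $[0,\sigma]$. The total length of these $\lfloor\sigma/\eta\rfloor$ flights, starting from points which tend to $(\xi_0,1)$, converges to the length of the corresponding geodesic segment of $\partial D$.

Let $J_\eta:T(Z_+\times\R)\to W$ be the differential of the map which sends $(\xi,z)$ to the outgoing vector in $T^1M$, followed by the orthogonal projection to $W$. For small $\eta>0$ and $z$ near $1$, it is an isomorphism on each tangent space. It conjugates $DF_\eta$ to the linearized flow between the instants just after two consecutive collisions. As $\eta\to0$, it converges to the map $J_0$ which kills $\partial_z$ and projects $TZ\subset T(T^1M)$ to $W$. We need two properties of $J_0$.
\begin{enumerate}
\item A geodesic of $\partial D$ has acceleration $\kappa N$ in $M$. Thus $J_0G=(0,\kappa N)$ and $\abs{J_0X}=2\kappa^{1/3}$.
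\item The contact form of $T^1M$ restricts to that of $Z$. Thus $J_0^*\omega$ has rank $2d-2$, and its kernel is spanned by $X$ and $\partial_z$.
\end{enumerate}

\noindent\textbf{End of the proof.} Suppose that $D$ is uniformly hyperbolic, and fix $\xi_0\in Z_+$. By density, there are regular trajectories with collisions $(\xi_n,\theta_n)\to(\xi_0,0)$. Choose $\eta_n$ so that $z=1$ at these collisions, and let $E_n=J_{\eta_n}^{-1}E^u$ there. Along a subsequence, $E_n$ converges to a $d$-dimensional space $E$ which is isotropic for $J_0^*\omega$. By property~2, the image of $E$ in the quotient by the kernel has dimension at most $d-1$. Hence $E$ contains a nonzero vector $e=\alpha X+\beta\partial_z$. Choose $e_n\in E_n$ tending to $e$, and notice that
\[
D\Psi_\sigma(e)=(\alpha+\beta\sigma)X+\beta\partial_z .
\]

Let $\kappa(t)$ be the value of $\kappa$ along the unit speed geodesic of $\partial D$ issued from $\xi_0$. Let $[0,t_*)$ be the maximal interval on which it is positive, and put
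\[
\sigma(t)=\frac12\int_0^t\kappa(s)^{2/3}\,ds,\qquad f(t)=2\kappa(t)^{1/3}\,\abs{\alpha+\beta\sigma(t)} .
\]
By \eqref{eqEuler} and property~1, $f(t)$ is the limit of the norm of the unstable vector $J_{\eta_n}e_n$ after $\lfloor\sigma(t)/\eta_n\rfloor$ flights. Definition~\ref{defUH} therefore gives
\[
f(s)\leq a\lambda^{t-s}f(t)\qquad(0\leq s\leq t<t_*).
\]
If $t_*$ is finite, then $\kappa(t)\to0$ and $f(t)\to0$ as $t\to t_*$. If $t_*$ is infinite, then $f$ grows at most linearly. In both cases, letting $t\to t_*$ shows that $f$ vanishes identically. Since $\sigma$ is strictly increasing, $\alpha=\beta=0$. This contradiction proves Theorem~\ref{thmConcave}.\qed

\section{Proof of Theorem~\ref{thmMain}}\label{secMain}

By Theorem~\ref{thmConcave}, each of the four conditions implies that $D$ is concave, and we assume this from now on. We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i) and (iv)$\Rightarrow$(iii). This suffices, since (i) and (iii) together contain (iv).

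\subsection{From (i) to (ii)}

Let $y$ be admissible with compact support. Variation of constants gives
\[
\hat y(t)=-\int_{-\infty}^t\Phi(t,s)\big(0,Ly(s)\big)\,ds=\int_t^{+\infty}\Phi(t,s)\big(0,Ly(s)\big)\,ds .
\]
The projections of the splitting $W=E^s\oplus E^u$ commute with $\Phi$, and they are uniformly bounded because of the bound on the angle. Project the first formula to $E^s$ and the second to $E^u$. We obtain $\abs{\hat y(t)}\leq C_0\int\lambda^{\abs{t-s}}\abs{Ly(s)}\,ds$, and Young's inequality gives (ii).

\subsection{From (ii) to (iii)}

Let $y$ be a bounded solution of the limit system of a sequence $\gamma_n$. By \eqref{eqDer}, $\hat y$ is bounded. Fix a smooth function $\chi$, supported in $(-\delta,\delta)$ and equal to $1$ near $0$. For $T\geq1$ put $z(t)=\chi(t/T)y(t)$. By \eqref{eqCut}, $\norm{Lz}_{L^2}=O(T^{-1/2})$.

Keeping $T$ fixed, we transplant $z$ to $\gamma_n$. Only the finitely many collisions near the support of $z$ matter. Choose diffeomorphisms $h_n$ of $\R$, tending to the identity in $C^2$, with $h_n(s_j^n)=s_j$ and $\dot h_n(s^n_j)=1$ at these collisions. Let $x_j$ be given by \eqref{eqParam} for $z$, and put
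\[
z_n(t)=z(h_n(t))+\sum_j\chi(t-s_j^n)\Big(1-\tfrac12\abs{t-s_j^n}\Big)(S_j-S_j^n)x_j .
\]
At $s_j^n$, the value of $z_n$ is $(\Id-S_j^n)x_j$ and the jump of $\dot z_n$ is $S_j^nx_j$. So $z_n$ is admissible along $\gamma_n$. By dominated convergence, $z_n\to z$ and $Lz_n\to Lz$ in $L^2$. Hence (ii) gives $\epsilon\norm z_{L^2}\leq\norm{Lz}_{L^2}$. Letting $T\to+\infty$, we get $y=0$.

\subsection{From (iii) to (i)}

We first obtain an estimate in the supremum norm by compactness. We then deduce hyperbolicity in the manner of Perron (see \cite{Cop}), taking care never to use a bound on $\Phi$.

\begin{lemma}\label{lemSup}
Along any regular trajectory, if $y$ is admissible and $y$ and $Ly$ are bounded, then $\sup\abs{\hat y}\leq C_0\sup\abs{Ly}$.
\end{lemma}

\begin{proof}
Otherwise there are trajectories $\gamma_n$ and admissible $y_n$ with $\sup\abs{\hat y_n}=1$ and $\sup\abs{Ly_n}\to0$. By \eqref{eqDer}, after translating time, $\abs{y_n(0)}$ is bounded away from $0$ for large $n$. Lemma~\ref{lemCompact} provides a nonzero bounded solution of a limit system, which contradicts (iii).
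\end{proof}

\begin{lemma}\label{lemBroken}
Along any regular trajectory, let $y$ be a function with $\hat y$ bounded, which solves \eqref{eqJacobi} except at finitely many noncollision times, where $\hat y$ has jumps $w_1,\dots,w_p\in\R^{2d}$. Then $\sup\abs{\hat y}\leq C_0\sum\abs{w_i}$.
\end{lemma}

\begin{proof}
The time of the $i$-th jump is an endpoint of an interval of length $\delta$ without collision. Choose a smooth function $g_i$ on this interval, vanishing near the other endpoint and extended by zero, such that $\hat g_i$ has the jump $w_i$. We can do so with $C^2$ norm at most $C_0\abs{w_i}$ on the interval. Then $y-\sum g_i$ is admissible, and Lemma~\ref{lemSup} applies to it.
\end{proof}

Fix a regular trajectory and a noncollision time $t$. Let $E^s(t)$ be the space of the vectors $\hat y(t)$, where $y$ solves \eqref{eqJacobi} and $\hat y$ is bounded on $[t,+\infty)$. Define $E^u(t)$ in the same way with $(-\infty,t]$. These families are invariant.

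\medskip\noindent\textbf{The angle.} Let $\hat y(t)\in E^s(t)$ and $\hat z(t)\in E^u(t)$. Lemma~\ref{lemBroken}, applied to the function equal to $z$ before $t$ and to $y$ after $t$, gives
\begin{equation}\label{eqGlue}
\sup_{s\geq t}\abs{\hat y(s)}+\sup_{s\leq t}\abs{\hat z(s)}\leq C_0\abs{\hat y(t)-\hat z(t)} .
\end{equation}
So $E^s(t)\cap E^u(t)=0$, and the angle between these spaces is bounded below.

\medskip\noindent\textbf{The dimension.} For a noncollision time $T>t$, the matrix $\Phi(T,t)$ is symplectic, so at least $d$ of its singular values are at most $1$. Thus there is a $d$-dimensional space $E_T$ on which $\abs{\Phi(T,t)w}\leq\abs w$. Restrict the corresponding solutions to $[t,T]$ and extend them by zero. Lemma~\ref{lemBroken} gives $\abs{\Phi(s,t)w}\leq C_0\abs w$ for $w\in E_T$ and $s\in[t,T]$. Any accumulation point of $E_T$ as $T\to+\infty$ is therefore contained in $E^s(t)$, and $\dim E^s(t)\geq d$. The same holds for $E^u(t)$, so $W=E^s\oplus E^u$.

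\medskip\noindent\textbf{The decay.} Let $\hat y(t)\in E^s(t)$, and let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. Apply Lemma~\ref{lemSup} to $s\mapsto\chi((s-t)/T)y(s)$, where $T\geq1$. By \eqref{eqCut}, and \eqref{eqGlue} with $z=0$,
\[
\abs{\hat y(s)}\leq\frac{C_0}{T}\abs{\hat y(t)}\qquad\text{for }s\geq t+T .
\]
Fix $T$ so that $C_0/T\leq1/2$. Iterating this inequality, and using \eqref{eqGlue} for the remaining time, we obtain exponential decay with uniform constants. The case of $E^u$ is symmetric, and (i) is proved.

\subsection{From (iv) to (iii)}

Let $\Sigma$ be the limit system of a sequence $\gamma_n$, and let $\mathcal P$ be the space of its solutions which vanish near $-\infty$.

\begin{lemma}
The space $\mathcal P$ has dimension at most $2d$.
\end{lemma}

\begin{proof}
Let $\mathcal F\subseteq\mathcal P$ have finite dimension. Choose a noncollision time $s$ so large that restriction to $(-\infty,s]$ is injective on $\mathcal F$. Suppose that $y\in\mathcal F$ and $\hat y(s)=0$. Then $y\mathbf 1_{(-\infty,s]}$ is a solution with compact support, so it vanishes by (iv), and $y=0$. Thus $y\mapsto\hat y(s)$ is injective on $\mathcal F$.
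\end{proof}

Let $y$ be a bounded solution of $\Sigma$, so that $\hat y$ is bounded, and let $t$ be a noncollision time. Apply Lemma~\ref{lemCompact} on $[t,+\infty)$ to the solutions given by an orthonormal basis of the stable space of $\gamma_n$ at time $t$. We obtain a Lagrangian space $E\subset\R^{2d}$, each of whose vectors is the initial value $\hat z(t)$ of a solution $z$ of $\Sigma$ on $[t,+\infty)$ with
\begin{equation}\label{eqDecay}
\abs{\hat z(s)}\leq a\lambda^{s-t}\abs{\hat z(t)} .
\end{equation}
The Wronskian of $y$ and such a $z$ is constant and tends to $0$, so it vanishes. Since $E$ is Lagrangian, $\hat y(t)\in E$.

Let $z_t$ be a solution satisfying \eqref{eqDecay} with $\hat z_t(t)=\hat y(t)$. Then $(y-z_t)\mathbf 1_{[t,+\infty)}$ belongs to $\mathcal P$. By \eqref{eqDecay}, it converges pointwise to $y$ as $t\to-\infty$. Since $\mathcal P$ has finite dimension, $y\in\mathcal P$. The same argument with the unstable spaces shows that $y$ vanishes near $+\infty$. So $y$ has compact support, and $y=0$ by (iv). Theorem~\ref{thmMain} is proved.\qed

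\section{Proof of Theorem~\ref{thmRiccati}}\label{secRiccati}

Let $I_{s,t}$ be the contribution of the interval $(s,t]$ to the index form. Let $V$ be symmetric and $C^1$ between collisions. Differentiating $\ps{Vy}{y}$ gives the classical identity
\begin{equation}\label{eqPicone}
\begin{aligned}
I_{s,t}(y)={}&\int_s^t\Big(\abs{\dot y-Vy}^2-\ps{(\dot V+V^2+R)y}{y}\Big)
+\sum_{s<s_j\leq t}\ps{(B_j-[V]_j)y(s_j)}{y(s_j)}\\
&+\ps{V(t^+)y(t)}{y(t)}-\ps{V(s^+)y(s)}{y(s)} .
\end{aligned}
\end{equation}
It shows at once that (c) implies (b).

\medskip\noindent\textbf{From (d) to (b).} Put $g_k=\dot y-U_ky$ on $[t_k,t_{k+1}]$. Summing \eqref{eqPicone} over these intervals, we get
\[
I(y)\geq\sum_k\Big(\norm{g_k}_{L^2}^2+m\abs{y(t_{k+1})}^2\Big).
\]
Since $U_k\geq-A$, we have $\frac{d}{dt}\abs y\geq-A\abs y-\abs{g_k}$ almost everywhere. Integrating backward from $t_{k+1}$ gives
\[
\abs{y(t)}\leq e^{AC}\big(\abs{y(t_{k+1})}+\sqrt C\norm{g_k}_{L^2}\big)\qquad(t_k\leq t\leq t_{k+1}).
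\]
Thus (b) holds with $\epsilon=e^{-2AC}\min(m,1/C)/(2C)$.

\medskip\noindent\textbf{From (b) to (a).} A Jacobi field truncated between two of its zeros has $I=0$, so there are no conjugate points. The billiard is concave by Lemma~\ref{lemTent}. For admissible $y$ with compact support, $I(y)=\int\ps{Ly}{y}$. By the Cauchy--Schwarz inequality, condition (ii) of Theorem~\ref{thmMain} holds.

\medskip\noindent\textbf{From (a) to (b).} Given $y$, choose a noncollision time $s$ to the left of its support. The matrix solution of \eqref{eqJacobi} with $Y(s)=0$ and $\dot Y(s)=\Id$ is invertible after $s$. Taking $V=\dot YY^{-1}$ in \eqref{eqPicone}, we see that $I(y)\geq0$.

By Theorem~\ref{thmMain}, all the $B_j$ are nonnegative and (ii) holds. So $I$ defines a closed semibounded form in $L^2$, whose domain consists of the $y\in H^1$ with $\sum\ps{B_jy(s_j)}{y(s_j)}<\infty$. By cutting off, the functions with compact support are dense in this domain. Hence the associated self-adjoint operator $H$ is nonnegative. Integration by parts shows that every $y$ in the domain of $H$ is admissible, with $Hy=Ly$. By \eqref{eqCut}, the inequality in (ii) extends to such $y$. Thus the spectrum of $H$ avoids $(-\epsilon,\epsilon)$, and $H\geq\epsilon$.

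\medskip\noindent\textbf{From (b) to (c).} We use the construction of Hopf and Green \cite{Gre}. The billiard is concave by Lemma~\ref{lemTent}. Assume that (b) holds with the constant $2\epsilon$, and let $I^\epsilon$ be the index form in which $R$ is replaced by $R+\epsilon$. Then $I^\epsilon(y)\geq\epsilon\norm y_{L^2}^2$, and $I^\epsilon(y)\geq\norm{\dot y}_{L^2}^2-C_0\norm y_{L^2}^2$ by concavity. So $I^\epsilon(y)\geq c\norm y_{H^1}^2$, with a uniform $c>0$.

In particular, the modified Jacobi equation has no conjugate points. For a noncollision time $s$, its matrix solution with $Y(s)=0$ and $\dot Y(s)=\Id$ yields a solution $V_s=\dot YY^{-1}$ of the modified Riccati equation on $(s,+\infty)$. Jacobi fields minimize $I^\epsilon$ for given boundary values, so at a noncollision time $t$,
\[
\ps{V_s(t)x}{x}=\min\{I^\epsilon_{s,t}(y)\mid y(s)=0,\ y(t)=x\}.
\]
Therefore $V_s(t)$ decreases as $s\to-\infty$.

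We claim that $V_s(t)\geq-A$ for $t\geq s+\delta$, with a uniform $A$. Let $y$ be a competitor in the minimum, and $\zeta(r)=\max(0,1-\abs{r-t}/\delta)$. If $[t,t+\delta]$ contains no collision, extend $y$ by $\zeta x$ after $t$. This gives $0\leq I_{s,t}^\epsilon(y)+C_0\abs x^2$. Otherwise $[t-\delta,t]$ contains no collision. Write $y=y_0+\zeta x$ on $[s,t]$, so that $y_0$ vanishes at both ends. Then
\[
I^\epsilon_{s,t}(y)\geq c\norm{y_0}_{H^1}^2-C_0\norm{y_0}_{H^1}\abs x-C_0\abs x^2\geq-A\abs x^2 ,
\]
and the claim follows.

Hence $V=\lim_{s\to-\infty}V_s$ exists and $V\geq-A$. By bounded convergence in the integrated equation, $\dot V+V^2+R=-\epsilon$ and $[V]_j=B_j$. This proves (c).

\medskip\noindent\textbf{From (b) to (d).} We keep the same $V$. Each interval $[3k\delta,3(k+1)\delta]$ contains a closed interval of length $\delta$ without collision; let $t_k$ be its right end. Then $\delta\leq t_{k+1}-t_k\leq6\delta$. Let $U_k$ be the Riccati solution with $U_k(t_k)=V(t_k)$, and put $Q=U_k-V$ and $P=(U_k+V)/2$. As long as $U_k$ exists, $Q$ is continuous and $\dot Q=\epsilon-PQ-QP$. So
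\[
Q(t)=\epsilon\int_{t_k}^t\Theta(t,s)\Theta(t,s)^{\mathsf T}ds,\qquad\text{where }\ \partial_t\Theta=-P\Theta,\quad\Theta(s,s)=\Id .
\]
Thus $U_k\geq V\geq-A$. Since also $\dot U_k\leq-R$, the solution $U_k$ exists up to $t_{k+1}$.

For a unit vector $x$, the function $u=\ps{U_kx}{x}$ satisfies $\dot u\leq C_0-u^2$ on $[t_{k+1}-\delta,t_{k+1}]$, where there is no collision. Comparison with a hyperbolic cotangent gives a uniform bound $P\leq U_k\leq A'$ on the second half of this interval. For $s$ in that half, the singular values of $\Theta(t_{k+1},s)$ are at least $e^{-A'\delta/2}$. Therefore
\[
U_k(t_{k+1})-U_{k+1}(t_{k+1})=Q(t_{k+1})\geq\tfrac12\epsilon\delta e^{-A'\delta}.
\]
This proves (d), and Theorem~\ref{thmRiccati}.\qed

\section{Applications}\label{secAppl}

\subsection{Nonpositive curvature: proof of Theorem~\ref{thmNonpos}}

By Theorem~\ref{thmConcave} we may assume that $D$ is concave. Let $y$ solve a limit system. Between collisions, the second derivative of $\abs y^2$ is $2\abs{\dot y}^2-2\ps{Ry}{y}\geq0$. At collisions, the jumps of its first derivative are nonnegative by \eqref{eqParam}. So $\abs y^2$ is convex, and the bounded solutions are exactly the constant vectors $e$ with $R(t)e=0$ and $S_je=0$ for all $t$ and $j$. In particular there are no conjugate grazing collisions. By Theorem~\ref{thmMain}, both notions of hyperbolicity are equivalent to the absence of such a vector $e\neq0$.

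If \eqref{eqNonpos} holds, it passes to limit systems and excludes such a vector. If it fails for all $T$ and $m$, there are regular trajectories and unit vectors $e_n$ with
\[
-\int_{-n}^n\ps{R_ne_n}{e_n}\,dt+\sum_{\abs{s_j^n}\leq n}\ps{S_j^ne_n}{e_n}\leq\frac1n .
\]
Since $-R_n$ and $S_j^n$ are nonnegative, a convergent subsequence yields such a vector.\qed

\subsection{Spherical billiards: proof of Theorem~\ref{thmExamples}}

Let $D$ be the complement in $\mathbb S^2$ of finitely many open round discs, with disjoint closures and radii less than $\pi/2$. Two discs are \emph{coaxial} if their centers are equal or antipodal. A flight is \emph{good} if it joins two discs which are not coaxial.

\begin{lemma}\label{lemSphere}
Assume that $\overline\Delta\cap(-\overline{\Delta'})=\emptyset$ whenever the discs $\Delta$ and $\Delta'$ are not coaxial. Assume also that, for some $T$, every segment of length $T$ of a regular trajectory contains a good flight. Then $D$ is uniformly hyperbolic. If all flights are good, $D$ is strongly hyperbolic.
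\end{lemma}

\begin{proof}
Consider a collision with a disc of radius $r$. The great circles of the two adjacent flights cut chords of the same length $2\beta_j$ in the disc, where $\tan\beta_j=\tan r\sin\theta_j$. Thus $B_j=2\cot\beta_j$, which is at least some constant $b>0$. For a solution $y$ of \eqref{eqJacobi}, put
\[
q_j=\tfrac12\,y\,(\dot y^++\dot y^-)=y\dot y^+-y^2\cot\beta_j=y\dot y^-+y^2\cot\beta_j ,
\]
where everything is evaluated at $s_j$. The cone $\{q_j\geq0\}$ and the reduction modulo $\pi$ below come from \cite{GSG}. Since $\ddot y=-y$, the norm $\abs{\hat y}$ has a constant value $\rho_j$ on $(s_j,s_{j+1})$, and
\begin{equation}\label{eqAmp}
\rho_j^2-\rho_{j-1}^2=2B_jq_j .
\end{equation}

Let $\tau\in[0,\pi)$ be the length $s_{j+1}-s_j$ reduced modulo $\pi$, and $\ell=\beta_j+\tau+\beta_{j+1}$. If the flight is not good, the midpoints of the two chords on its great circle are equal or antipodal, so $\ell=\pi$. If it is good, the two chords are at distance at least some constant $\delta_0>0$ modulo $\pi$, so
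\begin{equation}\label{eqGood}
\tau\geq\delta_0,\qquad\ell\leq\pi-\delta_0 .
\end{equation}
Extend $y|_{[s_j,s_j+\tau]}$ to a continuous function $z$ on $[s_j-\beta_j,s_j+\tau+\beta_{j+1}]$, which vanishes at both ends and solves $\ddot z=-z$ on the two added intervals. Along a flight, $y(t+\pi)=-y(t)$. Integration by parts therefore gives
\[
q_{j+1}-q_j=\int(\dot z^2-z^2)\geq\Big(\frac{\pi^2}{\ell^2}-1\Big)\int z^2 ,
\]
where the last step is Wirtinger's inequality. Hence there is a constant $c>0$ such that
\begin{equation}\label{eqMono}
q_{j+1}\geq q_j\ \text{ for every flight},\qquad q_{j+1}\geq q_j+c\rho_j^2\ \text{ for every good flight}.
\end{equation}

A limit of normalized solutions with $y(s_{-n})=0$, as $n\to+\infty$, is a nonzero solution with $q_j\geq0$ for all $j$. By \eqref{eqAmp} and \eqref{eqMono}, its norm is nondecreasing, and is multiplied by at least $\sqrt{1+2bc}$ at the end of each good flight. Symmetrically, there is a nonzero solution with all $q_j\leq0$, whose norm grows in the same way in the past. These two solutions span $E^u$ and $E^s$, and $D$ is uniformly hyperbolic.

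If all flights are good, then \eqref{eqGood} persists in every limit system, whose flights have length at most $2\pi$. The only new case is $\beta_j=0$, that is, $S_j=1$. Then $y(s_j)=0$ and $q_j=0$, no extension is needed on that side, and \eqref{eqMono} still holds. A solution with compact support has $q_j=0$ for large $\abs j$, so all its $\rho_j$ vanish. Condition (iv) of Theorem~\ref{thmMain} is satisfied.
\end{proof}

Let $\mathcal V\subset\mathbb S^2$ be the set of the twelve vertices of a regular icosahedron. They lie on six axes, and neighboring vertices are at distance $\arccos(1/\sqrt5)>\pi/3$. So discs of radius at most $\pi/6$ centered in $\mathcal V$ satisfy the first assumption of Lemma~\ref{lemSphere}. Put $r_0=\arcsin(1/\sqrt5)<\pi/6$. We call the great circles $\nu^\perp$, for $\nu\in\mathcal V$, \emph{special}. Such a circle is at distance exactly $r_0$ from the ten vertices other than $\pm\nu$.

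\begin{lemma}\label{lemIco}
A great circle which is not special passes at distance less than $r_0$ from the vertices of at least two axes.
\end{lemma}

\begin{proof}
Let $\nu$ be a pole of the circle, and $v$ a vertex closest to $\nu$. Their distance $\alpha$ lies in $(0,\pi/4)$, because the circumradius of a face is less than $\pi/4$. The five neighbors $v_i$ of $v$ lie on different axes, and
\[
\sqrt5\,\ps{\nu}{v_i}=\cos\alpha+2\sin\alpha\cos\psi_i ,
\]
where the angles $\psi_i$ are spaced by $2\pi/5$. At least two of them have $\cos\psi_i\leq0$. For these, the right side lies in $[\cos\alpha-2\sin\alpha,\cos\alpha]\subset(-1,1)$.
\end{proof}

\noindent\textbf{The first example.} Choose one vertex on each axis, and remove the six discs of radius $\pi/6$ centered at these vertices. Every great circle, special or not, meets at least two of the open discs. So all flights are good and shorter than $2\pi$, and $D$ is strongly hyperbolic by Lemma~\ref{lemSphere}.

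Consider the great circle through two of the centers. In suitable coordinates, the vertices are proportional to the cyclic permutations of $(0,\pm1,\pm\varphi)$, where $\varphi$ is the golden ratio, and this circle lies in a coordinate plane. The four other centers are at Euclidean distance at least $(1+\varphi^2)^{-1/2}>1/2$ from that plane. So the circle meets only two discs, and it meets them orthogonally. The longer of its two arcs in $D$ has length at least
\[
\pi+\arccos(1/\sqrt5)-\pi/3>\pi .
\]
This arc carries a regular periodic trajectory, which has conjugate points.

\medskip\noindent\textbf{The second example.} Fix a special circle $\Gamma_0$. Let $v_0,\dots,v_9$ be the vertices at distance $r_0$ from it, numbered in their order along $\Gamma_0$, so that $v_5=-v_0$. For a small $\eta>0$, remove twelve discs centered in $\mathcal V$, with radius
\[
r_0\ \text{ at }v_0,v_5,\qquad r_0-\eta\ \text{ at }v_1,\dots,v_4,\qquad\pi/6\ \text{ at the six other vertices}.
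\]
The discs of radius $\pi/6$ will be called \emph{large}. Their centers lie on five axes, so every special circle meets a large disc. Together with Lemma~\ref{lemIco}, this shows that for $\eta=0$ every great circle meets an open disc. By compactness this remains true for small $\eta$, and all flights are then shorter than $2\pi$.

We claim that, for small $\eta$, one of any two consecutive flights is good. Otherwise, for a sequence $\eta\to0$, there are two consecutive flights whose three collisions occur on discs centered at $\pm v$, the middle one being centered at $v$. We may assume that $v$ is fixed and that the flights converge. Let $\Gamma$ and $\Gamma'$ be the limits of their great circles. Each flight, extended to the midpoints of the chords at its ends, covers at least half of its great circle and avoids the ten other discs. By antipodal symmetry, $\Gamma$ and $\Gamma'$ are at distance at least $r_0$ from all the vertices other than $\pm v$. By Lemma~\ref{lemIco} they are special, and so they are at distance $r_0$ from $v$. There are two cases.
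\begin{enumerate}
\item The disc centered at $v$ is large. By the reflection law, $\Gamma'$ is the image of $\Gamma$ under a rotation about $v$ of angle $\pm2\psi$, where $\cos\psi=\tan r_0/\tan(\pi/6)=\sqrt3/2$. This angle is $\pm\pi/3$. But the five special circles at distance $r_0$ from $v$ differ by rotations whose angles are multiples of $2\pi/5$, a contradiction.
\item The radius of this disc tends to $r_0$. Then the middle collision becomes grazing, so $\Gamma=\Gamma'$, and in the limit the two extended flights cover all of $\Gamma$. Hence $\Gamma$ avoids every large disc which is not centered at $\pm v$. But a special circle meets large discs on at least four axes, a contradiction.
\end{enumerate}
The claim is proved. For such an $\eta$, Lemma~\ref{lemSphere} shows that $D$ is uniformly hyperbolic.

Finally, $\Gamma_0$ is tangent to the discs centered at $v_0$ and $v_5$, at two antipodal points. The half of $\Gamma_0$ which joins these points and passes by $v_1,\dots,v_4$ avoids the closures of the ten other discs. Tilt it slightly so that it cuts the first disc. It then also cuts the second, which is the antipodal image of the first. We obtain flights whose lengths tend to $\pi$ and whose two angles of incidence tend to $0$. By density, we may take them on regular trajectories. A resulting limit system has consecutive collisions at the times $0$ and $\pi$, both with $S_j=1$. The function $\mathbf 1_{[0,\pi]}(t)\sin t$ is a solution of this system with compact support. By Theorem~\ref{thmMain}, $D$ is not strongly hyperbolic.\qed

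\end{document}
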